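# The entropy of oversampled and quantized stationary Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary ergodic Gaussian process with finite second spectral moment is sampled at distance $\tau$ and passed through a fixed scalar quantizer. We determine how fast the entropy of the output grows as $\tau\to0$. The entropy per unit time equals $(\min\{\nu,W\}+o(1))\log(1/\tau)$. Here $\nu$ is the rate at which the process crosses the thresholds of the quantizer, and $2\pi W$ is the Lebesgue measure of the set where the spectral density is positive. On a fixed time interval the constant is always $\nu$. Thus the upper bound of Marco and Neuhoff is sharp on bounded intervals, and it is sharp for the entropy rate exactly when $\nu\le W$. For band-limited processes the change from one constant to the other takes place at block durations of order $\log(1/\tau)$. The main step is a general position theorem for the crossing times, valid for arbitrary measurable spectra.

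## 1 Introduction

An analog-to-digital converter samples a signal on a time grid and rounds each sample. In many converters the grid is much finer than the time scale of the signal. Consecutive outputs then mostly agree, and the output can be compressed heavily without loss. The limit of such compression is the entropy of the output.

We model the signal by a centered stationary Gaussian process $X=(X(t))_{t\in\mathbb R}$ with variance one and covariance function
$$r(t)=\int_{\mathbb R}e^{it\lambda}\,\mu(d\lambda).$$
A discrete set $\Theta\subset\mathbb R$ of thresholds divides the line into cells, which we close on the left and number consecutively. Let $q(x)\in\mathbb Z$ be the number of the cell containing $x$. The hard limiter has $\Theta=\{0\}$, and the uniform quantizer with step $\Delta$ has $\Theta=\Delta(\mathbb Z+\frac12)$. For a sampling distance $\tau>0$ the output is
$$Y_k=q(X(k\tau)),\qquad k\in\mathbb Z .$$
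Its *block entropy* over the duration $T$ and its *entropy rate* per unit time are
$$H_\tau(T)=H(Y_0,\dots,Y_{\lfloor T/\tau\rfloor}),\qquad \bar H_\tau=\lim_{T\to\infty}\frac{H_\tau(T)}{T}.$$

Marco and Neuhoff (2010) proved for general stationary processes that $H_\tau(T)\to\infty$ as $\tau\to0$ if a threshold is crossed with positive probability. For Gaussian processes and uniform quantizers they bounded the speed of divergence from above by evaluating $H(Y_1\mid Y_0)$. For smooth processes this bound corresponds to recording each threshold crossing with precision $\tau$. The same coding idea gives the bit rate $O(\log(1/\tau))$ for deterministic band-limited signals in Cvetković and Vetterli (2001) and Cvetković, Daubechies and Logan (2007). These results leave open how fast $H_\tau(T)$ actually grows. They give no lower bound for $\bar H_\tau$, since the block entropy per unit time only bounds the entropy rate from above.

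Other work treats neighboring regimes. Shamai (1994) constructed a special band-limited process whose oversampled sign has a logarithmically growing entropy rate. Geiger and Koch (2019) found the leading term of $\bar H_\tau$ for Gaussian processes when $\tau$ is fixed and $\Delta\to0$. Magland (2026) gives a Monte Carlo method and an approximate formula for fixed $\tau$ and $\Delta$. That formula has a positive floor per sample, so it does not describe the limit $\tau\to0$. To our knowledge, the leading term of $\bar H_\tau$ in this limit has not been determined before, even for the sign of ideal low-pass noise.

We determine it for every ergodic stationary Gaussian process with a finite crossing rate. Let $f$ be the density of the absolutely continuous part of $\mu$, and let $\lambda_2=\int\lambda^2\mu(d\lambda)$. Put
$$\nu=\frac{\sqrt{\lambda_2}}{\pi}\sum_{a\in\Theta}e^{-a^2/2},\qquad W=\frac{|\{f>0\}|}{2\pi}\in[0,\infty].$$
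The number $\nu$ is Rice's rate of threshold crossings. The number $W$ is the rate of degrees of freedom in the sense of Landau (1967), which for low-pass spectra is the Nyquist rate. Our main result is
$$\lim_{\tau\to0}\frac{\bar H_\tau}{\log(1/\tau)}=\min\{\nu,W\}.\tag{1}$$

The difficulty is the lower bound. Each crossing imposes one linear constraint on the path. We have to show that these constraints are as independent as their number and the size of the spectrum allow. For disconnected spectra this does not follow from the density of the crossing times, because of aliasing. Related uniqueness questions were studied by Logan (1977) for the zeros of band-pass signals, by Ghosh (2015) for determinantal processes, and by Bertolini et al. (2026) for specially constructed sets. We use a perturbation argument modelled on the general position theorem for hyperplane sections of algebraic curves (Arbarello et al. 1985, Chapter III). Dimensions are measured by a trace of the kind used by Aldous and Lyons (2007).

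Section 2 collects the facts on crossings and traces. Section 3 leads to (1), Section 4 treats blocks of finite duration, and Section 5 contains examples. The proofs are in Sections 6 and 7, and auxiliary results are in Section 8.

### Notation

Logarithms are natural and $\tau<1$. We write $|S|$ for Lebesgue measure, $\#F$ for cardinality and $\dot X$ for the derivative of the path. For a finite set $F\subset\mathbb R$ let $\Sigma_F=(r(s-t))_{s,t\in F}$. The unit vectors of $\ell^2(\Lambda)$ are $e_z$, and $B(y,z)=\langle Be_z,e_y\rangle$. The constant $C$ may depend on $\mu$, $\Theta$ and auxiliary parameters that have been fixed. It never depends on $\tau$, $n$, $\theta$ or the path.

## 2 Preliminaries

**Assumption A.**

- (A1) The spectral measure $\mu$ has no atoms.
- (A2) $\lambda_2<\infty$.
- (A3) $\Theta\neq\emptyset$, and distinct thresholds have distance at least $\Delta>0$.

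Assumption A is in force throughout. Condition (A1) is equivalent to ergodicity of $X$ (Maruyama 1949). Given (A3), condition (A2) is equivalent to $\nu<\infty$. By (A2) we may take $X$ with locally absolutely continuous paths, and $\mathbb E(X(s)-X(t))^2\le\lambda_2(s-t)^2$. Let
$$Z=\{t\in\mathbb R:X(t)\in\Theta\}.$$

**Lemma 2.1.**

(a) The set $Z$ has intensity $\nu$. Almost surely, $X$ is differentiable at every $z\in Z$ with $\dot X(z)\ne0$.

(b) For small $\tau$ we have $\mathbb E|Y_1-Y_0|\le\nu\tau$ and $\mathbb E\big[(X(\tau)-X(0))^2\mathbf 1\{Y_0\neq Y_1\}\big]\le C\tau^3$.

For the rest of this section let $W>0$. Take $f$ even, and for $\kappa>0$ put
$$S=\{\lambda:|\lambda|\le1/\kappa,\ f(\lambda)\ge\kappa\},\qquad w=\frac{|S|}{2\pi}.$$
Then $w\uparrow W$ as $\kappa\downarrow0$. We fix $\kappa$ with $w>0$.

Let $PW_S$ be the Hilbert space of real functions in $L^2(\mathbb R)$ whose Fourier transform vanishes off $S$. Its elements are entire, and differentiation is a bounded operator on it. Its reproducing kernel is
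$$k_s(t)=\frac1{2\pi}\int_Se^{i(t-s)\lambda}d\lambda,$$
so that $\langle h,k_s\rangle=h(s)$ and $\|k_s\|^2=w$.

We may write $X=U+V$ with independent stationary Gaussian processes $U$ and $V$, where $U$ has spectral density $\kappa\mathbf 1_S$. The covariance of $U$ is $2\pi\kappa\,k_s(t)$. Hence, for every finite set $F$,
$$\Sigma_F\ge2\pi\kappa\,(k_s(t))_{s,t\in F}\tag{2}$$
in the order of symmetric matrices. Let $\tilde U$ be a copy of $U$ independent of $(U,V)$. A random object is called *equivariant* if it is a measurable function of $(U,V,\tilde U)$ that commutes with translations of time.

**Definition 2.2.** Let $\eta>0$. A *selection* is a Borel map $x\mapsto\Lambda(x)$ from $C(\mathbb R)$ to the locally finite subsets of $\mathbb R$ that commutes with translations and has two properties:

- distinct points of $\Lambda(x)$ have distance at least $\eta$;
- at each $z\in\Lambda(x)$ we have $x(z)\in\Theta$, and $x$ is differentiable with $|\dot x(z)|\ge\eta$.

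We write $\Lambda=\Lambda(X)$ and denote its intensity by $\nu_\Lambda$.

The basic example is the set $\Lambda_\eta$ of all $z\in Z$ with $|\dot X(z)|\ge\eta$ and $\operatorname{dist}(z,Z\setminus\{z\})\ge\eta$. By Lemma 2.1(a), its intensity increases to $\nu$ as $\eta\downarrow0$.

For a selection $\Lambda$ and $h\in PW_S$ put $M_z(h)=\sup_{|s-z|\le\eta/2}|h'(s)|$. Sobolev's inequality on the non-overlapping intervals $[z-\eta/2,z+\eta/2]$ gives
$$\sum_{z\in\Lambda}\big(h(z)^2+M_z(h)^2\big)\le C\|h\|^2 .\tag{3}$$
So the sampling operator
$$A:PW_S\to\ell^2(\Lambda),\qquad Ah=(h(z))_{z\in\Lambda},$$
is bounded, with adjoint $A^*c=\sum_zc_zk_z$. Let $G=AA^*=(k_y(z))_{y,z\in\Lambda}$. Let $P$ and $Q$ be the orthogonal projections onto $\ker A$ and $\ker A^*=\ker G$. The elements of $\ker A^*$ are the square-summable linear relations among the kernels $k_z$.

All equivariant operators below have norms bounded by a deterministic constant. For such an operator $B$ on $\ell^2(\Lambda)$, respectively on $PW_S$, define
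$$\operatorname{Tr}B=\mathbb E\sum_{z\in\Lambda\cap[0,1)}B(z,z),\qquad\text{respectively}\qquad\operatorname{Tr}B=\mathbb E\int_0^1\langle Bk_s,k_s\rangle\,ds .$$
The two identity operators have traces $\nu_\Lambda$ and $w$. By the trace of a closed subspace we mean the trace of its projection.

**Lemma 2.3.** Let $\Lambda$ be an equivariant $\eta$-separated set, and let $\mathcal H$ be $\ell^2(\Lambda)$ or $PW_S$. Let all objects below be equivariant.

(a) For $B_1:\mathcal H\to\ell^2(\Lambda)$ and $B_2:\ell^2(\Lambda)\to\mathcal H$ we have $\operatorname{Tr}B_1B_2=\operatorname{Tr}B_2B_1$.

(b) For $B:\mathcal H\to\ell^2(\Lambda)$, the spaces $(\ker B)^\perp$ and $\overline{\operatorname{ran}B}$ have the same trace.

(c) Let $N\subset\ell^2(\Lambda)$ be a closed subspace and let $D\subset\Lambda$ have intensity $\varepsilon$. Then $\{c\in N:c=0\text{ on }D\}$ has trace at least $\operatorname{Tr}N-\varepsilon$.

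(d) A bijection between two $\eta$-separated sets preserves their intensity and the traces of the subspaces that it identifies.

## 3 The entropy rate

### 3.1 The upper bound

The output can be described through its changes, which gives the constant $\nu$. It can also be described through a low-dimensional approximation of the samples, which gives the constant $W$. The second description rests on counting cells of a hyperplane arrangement, as in Thao and Vetterli (1996).

**Lemma 3.1.** Let $\xi\in\mathbb R^n$ be a centered Gaussian vector whose coordinates have variance one. Let $1\le d\le n$, $0<\varepsilon\le1$ and $R\ge1$. Suppose that $\mathbb E\operatorname{dist}(\xi,E)^2\le n\varepsilon^2$ for a subspace $E\subset\mathbb C^n$ of dimension at most $d$. Then
$$H(q(\xi_1),\dots,q(\xi_n))\le d\log\frac{CRn}{d}+Cn\big(\varepsilon+e^{-R^2/2}\big)^{1/4},$$
where $C$ depends only on $\Delta$.

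**Proposition 3.2.**

(a) For small $\tau$ and all $T>0$ we have $H_\tau(T)\le C+T(\nu|\log\tau|+C)$.

(b) We have $\limsup_{\tau\to0}\bar H_\tau/|\log\tau|\le W$. If $W=0$, then $\bar H_\tau=0$ for every $\tau$.

Part (a) is the conditional entropy bound of Marco and Neuhoff (2010), in the form needed here.

### 3.2 The lower bound

We first bound the entropy from below by a determinant built from the crossing times. For a finite set $F\subset\mathbb R$ let
$$\mathcal D_\tau(F)=\tfrac12\log\det\big(I+\tau^{-2}\Sigma_F\big),\qquad\mathcal D_\tau(\emptyset)=0 .$$

**Proposition 3.3.** There is a function $\varepsilon(\tau)\to0$ such that, for small $\tau$ and all $n\ge1$,
$$H(Y_0,\dots,Y_n)\ge\mathbb E\,\mathcal D_\tau\big(Z\cap[0,n\tau)\big)-n\tau\,\varepsilon(\tau)|\log\tau| .$$

Each eigenvalue of $\Sigma_F$ of order one contributes about $|\log\tau|$. We therefore need the rank of $G$ per unit time. The next proposition is the central step of the paper.

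**Proposition 3.4 (general position).** Let $W>0$ and let $\Lambda$ be a selection. Then, almost surely, $\ker A=\{0\}$ or $\ker A^*=\{0\}$.

**Corollary 3.5.** In this situation, $\operatorname{Tr}\mathbf 1_{(0,\infty)}(G)=\min\{\nu_\Lambda,w\}$.

**Remark 3.6.** The conclusion is false for general stationary point processes. Take a randomly shifted copy of $\mathbb Z$ and the spectrum $\bigcup_{j=-1}^{1}[2\pi j-1,2\pi j+1]$. The three intervals coincide modulo $2\pi$. The rank per unit time is therefore $1/\pi$, while the minimum in Corollary 3.5 would be $3/\pi$.

Combining these results gives the main theorem.

**Theorem 1.** Under Assumption A,
$$\lim_{\tau\to0}\frac{\bar H_\tau}{\log(1/\tau)}=\min\{\nu,W\}.$$

**Remark 3.7.**

(a) The entropy rate tends to infinity if and only if $\mu$ is not singular.

(b) Coding the crossing times one by one is optimal to first order if and only if $\nu\le W$. For $0<W<\nu$ it uses $\nu/W$ times the necessary rate.

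(c) Processes with $\lambda_2=\infty$, such as the Ornstein–Uhlenbeck process, are not covered.

## 4 The block entropy

A practical code works on blocks of finite duration. On short blocks the constant $W$ plays no role.

**Theorem 2.** Let Assumption A hold. Suppose that either $T_\tau=T>0$ is fixed, or that $W>0$, $\inf_\tau T_\tau>0$ and $T_\tau=o(\log(1/\tau))$. Then
$$\lim_{\tau\to0}\frac{H_\tau(T_\tau)}{T_\tau\log(1/\tau)}=\nu .$$

So the Marco–Neuhoff bound is sharp on every bounded interval. For $W<\nu$, the limits $\tau\to0$ and $T\to\infty$ do not commute. To locate the transition we need the spectrum to be closed up to a null set.

**Assumption B.** The support of $\mu$ is compact and has Lebesgue measure $2\pi W$.

This holds, for instance, if $\mu$ has a density that is positive on a finite union of bounded intervals and zero elsewhere.

**Theorem 3.** Let Assumptions A and B hold, and let $T_\tau/\log(1/\tau)\to\infty$. Then
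$$\lim_{\tau\to0}\frac{H_\tau(T_\tau)}{T_\tau\log(1/\tau)}=\min\{\nu,W\} .$$

For $0<W<\nu$, the critical block duration is therefore of order $\log(1/\tau)$. We do not determine the limit when $T_\tau$ is proportional to $\log(1/\tau)$.

## 5 Examples

**Ideal low-pass noise.** Let $f$ be constant on $[-b,b]$ and zero elsewhere. Then $W=b/\pi$ and
$$\frac\nu W=\frac1{\sqrt3}\sum_{a\in\Theta}e^{-a^2/2}.$$
For the hard limiter, $\bar H_\tau\sim\frac{b}{\pi\sqrt3}\log(1/\tau)$. For the uniform quantizer, the sum decreases in $\Delta$ and equals $\sqrt3$ at $\Delta^*\approx1.447$. For every $\Delta\le\Delta^*$ we obtain $\bar H_\tau\sim\frac b\pi\log(1/\tau)$, with a constant independent of the step. At $\Delta=1/4$, coding the crossing times is too expensive by a factor of about $5.8$.

**Ideal band-pass noise.** Let $f$ be constant on $\{b_1\le|\lambda|\le b_2\}$ and zero elsewhere. For the hard limiter,
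$$\bar H_\tau\sim\frac1\pi\min\Big\{\sqrt{(b_1^2+b_1b_2+b_2^2)/3},\ b_2-b_1\Big\}\log(1/\tau).$$

**Full spectrum.** If $f>0$ almost everywhere, then $W=\infty$ and $\bar H_\tau\sim\nu\log(1/\tau)$. This covers all differentiable Gaussian CARMA and Matérn processes. It also covers $r(t)=e^{-t^2/2}$, although the paths are then entire functions.

## 6 Proofs for the entropy rate

### 6.1 Proofs of Section 3.1

If $\zeta$ is integer-valued and $\mathbb E|\zeta|\le m$, then
$$H(\zeta)\le g(m):=(1+m)\log(1+m)-m\log m+m\log2 .\tag{4}$$
Indeed, the geometric law maximizes $H(|\zeta|)$ for a given mean, and the sign costs at most $\mathbb P(\zeta\ne0)\log2$. The function $g$ is increasing and concave, and $g(m)=m\log(1/m)+O(m)$ as $m\to0$.

*Proof of Lemma 3.1.* By Ky Fan's principle, the span of $d$ leading eigenvectors of the covariance matrix of $\xi$ does at least as well as $E$. So we may assume that $E\subset\mathbb R^n$. Let $u$ be the orthogonal projection of $\xi$ onto $E$, and let $\bar u_i=\max\{-R,\min\{u_i,R\}\}$.

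The vector $(q(\bar u_i))_i$ is determined by which of the inequalities $u_i\ge a$, with $i\le n$ and $a\in\Theta\cap[-R,R]$, are true. Their number is at most an integer $m$ with $n\le m\le CRn$. An arrangement of $m$ hyperplanes in dimension $d$ has at most $\sum_{j\le d}\binom mj\le(em/d)^d$ cells (Matoušek 2002, Section 6.1). Weak inequalities cause no change, since all thresholds can be lowered slightly without affecting finitely many witness points. Hence
$$H\big((q(\bar u_i))_i\big)\le d\log(CRn/d).$$

Put $\delta=\varepsilon+e^{-R^2/2}\le2$. From $|\xi_i-\bar u_i|\le|\xi_i-u_i|+(|\xi_i|-R)^+$ we get $\frac1n\sum_i\mathbb E|\xi_i-\bar u_i|\le\delta$. Moreover,
$$|q(\xi_i)-q(\bar u_i)|\le\mathbf 1\{\operatorname{dist}(\xi_i,\Theta)\le\sqrt\delta\}+\big(\delta^{-1/2}+\Delta^{-1}\big)|\xi_i-\bar u_i| .$$
By (A3), the indicator has mean at most $C\sqrt\delta$. So (4) and concavity give
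$$\sum_iH\big(q(\xi_i)-q(\bar u_i)\big)\le n\,g(C\sqrt\delta)\le Cn\delta^{1/4}.$$
Adding the two bounds proves the lemma. $\square$

*Proof of Proposition 3.2.* (a) By (A3) we have $\mathbb E|Y_0|<\infty$, so $H(Y_0)<\infty$. Lemma 2.1(b) and (4) yield
$$H(Y_0,\dots,Y_n)\le H(Y_0)+nH(Y_1-Y_0)\le C+n\,g(\nu\tau).$$

(b) Let $W<\infty$. Fix $\tau$ and $\varepsilon>0$ with $W\tau+\varepsilon<1$. Let $\xi=(X(k\tau))_{k=1}^n$ and $v_\lambda=(e^{i\lambda k\tau})_{k=1}^n$. For every subspace $E\subset\mathbb C^n$,
$$\mathbb E\operatorname{dist}(\xi,E)^2=\int\operatorname{dist}(v_\lambda,E)^2\,\mu(d\lambda).\tag{5}$$

The measure $\mu$ is carried by the union of $\{f>0\}$ and a Lebesgue null set. So there is a compact $K_0\subset\mathbb R$ with $|K_0|\le2\pi W$ and $\mu(K_0)\ge1-\varepsilon^2/2$. Its image $K$ under $\lambda\mapsto\lambda\tau\bmod2\pi$ is compact and has measure at most $2\pi W\tau$. Choose $\beta>0$ such that the $2\beta$-neighborhood of $K$ has measure at most $2\pi(W\tau+\varepsilon)$.

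Let $E$ be spanned by the vectors $(e^{ik\omega_j})_{k=1}^n$ for those Fourier frequencies $\omega_j=2\pi j/n$ that lie within distance $\beta$ of $K$. For large $n$ we have $\dim E\le(W\tau+\varepsilon)n$. For $\lambda\in K_0$, summation over the remaining Fourier frequencies gives
$$\operatorname{dist}(v_\lambda,E)^2=\sum_{j}\frac1n\Big|\sum_{k=1}^ne^{ik(\lambda\tau-\omega_j)}\Big|^2\le\frac{\pi^2}{\beta^2}.$$
Hence (5) is at most $\pi^2/\beta^2+n\varepsilon^2/2\le n\varepsilon^2$ for large $n$.

Apply Lemma 3.1 with $d=\lceil(W\tau+\varepsilon)n\rceil$. Let $n\to\infty$ and then $\varepsilon\to0$. This gives
$$\bar H_\tau\le W\log\frac{CR}{W\tau}+\frac C\tau e^{-R^2/8},$$
where the first term is absent if $W=0$. For $W>0$ take $R=|\log\tau|$. For $W=0$ let $R\to\infty$. $\square$

### 6.2 Proofs of Section 3.2

*Proof of Proposition 3.3.*

**Step 1: Reduction to the observed changes.** Let $y=(y_0,\dots,y_n)$ be a value of $Y=(Y_0,\dots,Y_n)$ with probability $p_y>0$. Put $J(y)=\{k<n:y_k\ne y_{k+1}\}$. For $k\in J(y)$ choose a threshold $a_k(y)$ that separates the cells $y_k$ and $y_{k+1}$. Define
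$$\Phi_y=\frac1{2\tau^2}\sum_{k\in J(y)}\big(X(k\tau)-a_k(y)\big)^2 .$$

For $\xi\sim\mathcal N(0,\Sigma)$ and a fixed vector $a$,
$$\mathbb Ee^{-\|\xi-a\|^2/(2\tau^2)}=\det(I+\tau^{-2}\Sigma)^{-1/2}\,e^{-a^\top(\tau^2I+\Sigma)^{-1}a/2}.$$
Together with Jensen's inequality this gives
$$e^{-\mathcal D_\tau(\tau J(y))}\ge\mathbb Ee^{-\Phi_y}\ge p_y\,e^{-\mathbb E[\Phi_y\mid Y=y]} .$$
Take logarithms and average over $y$. We obtain $H(Y)\ge\mathbb E\,\mathcal D_\tau(\tau J(Y))-\mathbb E\Phi_Y$.

On $\{Y=y\}$, the threshold $a_k(y)$ lies between $X(k\tau)$ and $X((k+1)\tau)$. So Lemma 2.1(b) shows that $\mathbb E\Phi_Y\le Cn\tau$.

**Step 2: Two properties of $\mathcal D_\tau$.** Adding a point to $F$ multiplies the determinant by a Schur complement, which lies in $[1,1+\tau^{-2}]$. Thus $\mathcal D_\tau$ increases by an amount between $0$ and $\frac12\log(1+\tau^{-2})$.

Next, let $F'$ arise from $F$ by moving each point by at most $\tau$, the points staying distinct. Then $\Sigma_F\le2\Sigma_{F'}+2\Xi$, where $\Xi$ is the covariance matrix of the corresponding increments of $X$. Its trace is at most $\lambda_2\tau^2\#F$. For positive semidefinite matrices,
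$$\log\det(I+B_1+B_2)\le\log\det(I+B_1)+\operatorname{tr}B_2 .$$
It follows that $\mathcal D_\tau(F)\le\mathcal D_\tau(F')+C\,\#F$.

**Step 3: Passage to the crossing times.** Call $z\in Z$ *visible* if no other point of $Z$ lies in $[z-\tau,z+\tau]$. By dominated convergence, the invisible points have an intensity $\varepsilon_0(\tau)\to0$.

Almost surely no grid point lies in $Z$, and $X$ changes side at every point of $Z$ by Lemma 2.1(a). Hence $z\mapsto\lfloor z/\tau\rfloor$ maps the visible points of $[0,n\tau)$ injectively into $J(Y)$. By Step 2,
$$\mathbb E\,\mathcal D_\tau(Z\cap[0,n\tau))\le\mathbb E\,\mathcal D_\tau(\tau J(Y))+n\tau\Big(C+\tfrac12\varepsilon_0(\tau)\log(1+\tau^{-2})\Big).$$
Together with Step 1 this proves the claim. $\square$

*Proof of Proposition 3.4.* Write $N=\ker A^*$. The set $\Lambda^\circ=\{z\in\Lambda:Q(z,z)>0\}$ is the union of the supports of the vectors in $N$. It is again a selection, because $Q$ is the strong limit of $(I+mG)^{-1}$ as $m\to\infty$ and hence a Borel function of $\Lambda$.

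Replacing $\Lambda$ by $\Lambda^\circ$ leaves $N$ unchanged and can only enlarge $\ker A$. Also, $\Lambda^\circ\ne\emptyset$ if $N\ne\{0\}$. We may therefore assume that
$$Q(z,z)>0\quad\text{for all }z\in\Lambda,\tag{6}$$
and it suffices to show that $\ker A=\{0\}$ almost surely on $\{\Lambda\ne\emptyset\}$.

**Step 1: Moving the crossings.** For $\theta>0$ put
$$X_\theta=V+U\cos\theta+\tilde U\sin\theta,\qquad\Lambda^\theta=\Lambda(X_\theta).$$
Each $X_\theta$ has the law of $X$, and $X_\theta\to X$ locally uniformly as $\theta\to0$. By Lemma 8.1, $\Lambda^\theta\to\Lambda$ vaguely in probability. From now on $\theta$ runs through a null sequence along which this convergence is almost sure.

For $z\in\Lambda$ let $z_\theta$ be the point of $\Lambda^\theta$ with $|z_\theta-z|<\eta/2$, if there is one. By separation, $z_\theta$ is unique and $z\mapsto z_\theta$ is injective. Almost surely, for every $z\in\Lambda$, the point $z_\theta$ exists eventually and tends to $z$.

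The thresholds $X_\theta(z_\theta)$ converge to the threshold $X(z)$, so they equal it eventually. Since $X$ is differentiable at $z$,
$$0=X_\theta(z_\theta)-X(z)=(\dot X(z)+o(1))(z_\theta-z)+\theta\,(\tilde U(z)+o(1)).$$
Consequently,
$$\frac{z_\theta-z}{\theta}\longrightarrow v_z:=-\frac{\tilde U(z)}{\dot X(z)} .\tag{7}$$

Define the equivariant set
$$\Gamma_\theta=\Big\{z\in\Lambda:\ z_\theta\text{ exists and }|z_\theta-z|\le\min\{\sqrt\theta,\ \theta(|v_z|+1)\}\Big\}.$$
Every $z\in\Lambda$ belongs to $\Gamma_\theta$ eventually. By bounded convergence, $\Lambda\setminus\Gamma_\theta$ has an intensity $\varepsilon_\theta\to0$.

**Step 2: The relations persist.** Let $Q_\theta$ be the projection of $\ell^2(\Lambda)$ onto
$$N_\theta=\Big\{c\in\ell^2(\Lambda):\ c=0\text{ off }\Gamma_\theta,\ \sum_{z\in\Gamma_\theta}c_zk_{z_\theta}=0\Big\}.$$
We show that
$$\operatorname{Tr}(Q-Q_\theta)^2\to0 .\tag{8}$$

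Since $X_\theta$ has the law of $X$, the set $\Lambda^\theta$ has intensity $\nu_\Lambda$, and its space of relations has trace $\operatorname{Tr}Q$. By Lemma 2.3(d), the points of $\Lambda^\theta$ outside the image of $\Gamma_\theta$ have intensity $\varepsilon_\theta$. The map $z\mapsto z_\theta$ identifies $N_\theta$ with the relations that vanish at these points. Lemma 2.3(c) and (d) now give
$$\operatorname{Tr}Q_\theta\ge\operatorname{Tr}Q-\varepsilon_\theta .\tag{9}$$

For $c\in N_\theta$ and $h\in PW_S$, inequality (3) gives
$$|\langle A^*c,h\rangle|=\Big|\sum_{z\in\Gamma_\theta}c_z\big(h(z)-h(z_\theta)\big)\Big|\le C\sqrt\theta\,\|c\|\,\|h\| .$$
Thus $Q_\theta GQ_\theta\le C\theta I$. For $\delta>0$ put $\Pi_\delta=\mathbf 1_{(0,\delta]}(G)$. Then $I-Q\le\delta^{-1}G+\Pi_\delta$. By Lemma 2.3(a),
$$\operatorname{Tr}Q_\theta(I-Q)Q_\theta\le\frac{C\theta}{\delta}+\operatorname{Tr}\Pi_\delta Q_\theta\Pi_\delta\le\frac{C\theta}{\delta}+\operatorname{Tr}\Pi_\delta .$$
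By dominated convergence, $\operatorname{Tr}\Pi_\delta\to0$ as $\delta\to0$. So the left-hand side tends to zero as $\theta\to0$. Finally, Lemma 2.3(a) gives
$$\operatorname{Tr}(Q-Q_\theta)^2=\operatorname{Tr}Q-\operatorname{Tr}Q_\theta+2\operatorname{Tr}Q_\theta(I-Q)Q_\theta ,$$
and (8) follows from (9).

Statement (8) says that $\mathbb E\sum_{z\in\Lambda\cap[0,1)}\|Qe_z-Q_\theta e_z\|^2\to0$. By stationarity the same holds for every unit interval. Passing to a subsequence, we obtain almost surely
$$Q_\theta e_z\to Qe_z\quad\text{in }\ell^2(\Lambda)\text{ for all }z\in\Lambda .\tag{10}$$

**Step 3: Differentiating the relations.** Fix $s\in\mathbb Q$ and let $h=Pk_s$. This is a function of $X$ alone, and it vanishes on $\Lambda$. By (7), for every $y\in\Lambda$,
$$\theta^{-1}h(y_\theta)\mathbf 1_{\Gamma_\theta}(y)\to v_yh'(y).\tag{11}$$
The left-hand side is bounded in absolute value by $(|v_y|+1)M_y(h)$. Since $\tilde U$ is independent of $X$ and $|\dot X(y)|\ge\eta$, inequality (3) gives
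$$\mathbb E\Big[\sum_{y\in\Lambda}(|v_y|+1)^2M_y(h)^2\ \Big|\ X\Big]\le C\|h\|^2<\infty .$$
By dominated convergence, (11) therefore holds in $\ell^2(\Lambda)$, almost surely.

Let $z\in\Lambda$. As $Q_\theta e_z\in N_\theta$, we have
$$\sum_{y\in\Gamma_\theta}(Q_\theta e_z)_y\,h(y_\theta)=0 .$$
Divide by $\theta$ and use (10) and (11). With $c=Qe_z$ and $u_y=h'(y)/\dot X(y)$, we get
$$\sum_{y\in\Lambda}c_yu_y\tilde U(y)=0\quad\text{almost surely.}$$

The sequences $c$ and $u$ lie in $\ell^2(\Lambda)$ and depend only on $X$. Given $X$, the sum is thus a centered Gaussian variable with variance $2\pi\kappa\,\|A^*(uc)\|^2$. This variance must vanish, that is, $uc\in N$.

The vectors $Qe_z$, $z\in\Lambda$, span a dense subspace of $N$. The functions $Pk_s$, $s\in\mathbb Q$, span a dense subspace of $\ker A$. The product $uc$ is a bounded bilinear function of $(h,c)$ by (3). Hence, almost surely:

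> for every $h\in\ker A$, multiplication by $u=(h'(y)/\dot X(y))_{y\in\Lambda}$ maps $N$ into $N$.

**Step 4: Conclusion.** Let $h\in\ker A$, and suppose that $u_z\ne0$ for some $z\in\Lambda$. Since $u\in\ell^2(\Lambda)$, the set $F=\{y\in\Lambda:u_y=u_z\}$ is finite.

Multiplication by $u$ is a bounded self-adjoint operator that leaves the closed subspace $N$ invariant. So its spectral projection $\mathbf 1_F$ also leaves $N$ invariant, and $\mathbf 1_FQe_z\in N$.

Finitely many kernels $k_y$ are linearly independent, because a nonzero exponential polynomial cannot vanish on a set of positive measure. Hence $\mathbf 1_FQe_z=0$. In particular $Q(z,z)=0$, which contradicts (6).

So $h'$ vanishes on $\Lambda$, which means $h'\in\ker A$. By induction, all derivatives of $h$ vanish on $\Lambda$. If $\Lambda\ne\emptyset$, the entire function $h$ is zero. $\square$

*Proof of Corollary 3.5.* Let $\rho=\operatorname{Tr}\mathbf 1_{(0,\infty)}(G)$. Lemma 2.3(b), applied to $A$, gives
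$$\rho=\nu_\Lambda-\operatorname{Tr}Q=w-\operatorname{Tr}P\le\min\{\nu_\Lambda,w\}.$$
The events $\{P=0\}$ and $\{Q=0\}$ are translation invariant and depend only on $X$. By Proposition 3.4 and ergodicity, one of them has probability one. Hence $\rho=w$ or $\rho=\nu_\Lambda$. $\square$

*Proof of Theorem 1.* The upper bound is Proposition 3.2. For the lower bound we may assume $W>0$.

Take $\Lambda=\Lambda_\eta$ and $F=\Lambda\cap[0,n\tau)$. Let $G_F$ be the compression of $G$ to $\ell^2(F)$, and put $\varphi(x)=\frac12\log(1+2\pi\kappa\tau^{-2}x)$. Monotonicity of $\mathcal D_\tau$ and (2) give
$$\mathcal D_\tau(Z\cap[0,n\tau))\ge\operatorname{tr}\varphi(G_F).$$
Let $(\psi_i)$ be an orthonormal eigenbasis of $G_F$. Since $\varphi$ is concave, Jensen's inequality for the spectral measures of $G$ yields
$$\operatorname{tr}\varphi(G_F)=\sum_i\varphi(\langle G\psi_i,\psi_i\rangle)\ge\sum_i\langle\varphi(G)\psi_i,\psi_i\rangle=\sum_{z\in F}\varphi(G)(z,z).$$
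The right-hand side has expectation $n\tau\operatorname{Tr}\varphi(G)$. So Proposition 3.3 gives, for every $\delta>0$,
$$\bar H_\tau\ge\varphi(\delta)\operatorname{Tr}\mathbf 1_{(\delta,\infty)}(G)-\varepsilon(\tau)|\log\tau| .$$
We have $\varphi(\delta)/|\log\tau|\to1$. Letting first $\tau\to0$ and then $\delta\to0$, Corollary 3.5 shows that
$$\liminf_{\tau\to0}\frac{\bar H_\tau}{|\log\tau|}\ge\min\{\nu_{\Lambda_\eta},w\}.$$
Now let $\eta\downarrow0$ and $\kappa\downarrow0$. $\square$

## 7 Proofs for the block entropy

*Proof of Theorem 2.* The upper bound is Proposition 3.2(a). Let $n=\lfloor T_\tau/\tau\rfloor$, so that $n\tau/T_\tau\to1$.

First let $T$ be fixed and $T'<T$. A nonzero exponential polynomial has only countably many real zeros, and $\mu$ has no atoms. So $\Sigma_F$ is nonsingular for every finite $F$, and $\mathcal D_\tau(F)/|\log\tau|\to\#F$. Proposition 3.3, monotonicity of $\mathcal D_\tau$ and Fatou's lemma give
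$$\liminf_{\tau\to0}\frac{H_\tau(T)}{|\log\tau|}\ge\mathbb E\,\#(Z\cap[0,T'))=\nu T' .$$
Let $T'\uparrow T$.

In the second case take $F=\Lambda_\eta\cap[0,n\tau)$. Then $\#F\le T_\tau/\eta+1=o(|\log\tau|)$. By Lemma 8.2,
$$\mathcal D_\tau(F)\ge\#F\,\big(|\log\tau|-C\,\#F\big)\ge\#F\,|\log\tau|\,(1-o(1)),$$
where the $o(1)$ is deterministic. Proposition 3.3 gives the lower bound $\nu_{\Lambda_\eta}$. Let $\eta\downarrow0$. $\square$

*Proof of Theorem 3.* Write $T=T_\tau$. Subadditivity gives $H_\tau(T)\ge T\bar H_\tau$, so the lower bound follows from Theorem 1. In view of Proposition 3.2(a), it remains to prove the upper bound $W$.

Fix $\gamma>0$. By Assumption B, the support of $\mu$ is covered by finitely many intervals $[c_j-b_j,c_j+b_j]$, $j=1,\dots,J$, with $\sum_jb_j/\pi\le W+\gamma$. Put $\beta=\pi\gamma/J$ and $m=\lceil8|\log\tau|\rceil$.

Apply Lemma 8.3 to each interval and multiply the resulting functions by $e^{ic_jt}$. We obtain a space of functions on $[0,T]$ that approximates each $e^{i\lambda t}$, $\lambda\in\operatorname{supp}\mu$, uniformly within $2\tau^8$. Its dimension is at most
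$$(W+2\gamma)(T+2em/\beta)+J\le d:=\lceil(W+3\gamma)T\rceil$$
for small $\tau$, because $m=o(T)$.

Restrict these functions to the grid. By the identity (5), Lemma 3.1 applies with $\varepsilon=2\tau^8$ and $R=|\log\tau|$. There are at most $2T/\tau$ samples, so
$$H_\tau(T)\le d\log\frac{C|\log\tau|}{\tau}+CT\tau=(W+3\gamma+o(1))\,T|\log\tau| .$$
Let $\gamma\downarrow0$. $\square$

## 8 Auxiliary results

### 8.1 Crossings

*Proof of Lemma 2.1.* (a) By Rice's formula under (A2), the expected number of solutions of $X(t)=a$ in $[0,1]$ is $\pi^{-1}\sqrt{\lambda_2}\,e^{-a^2/2}$ (Itô 1964; Ylvisaker 1965; Cramér and Leadbetter 1967, Chapter 10). Summing over $a\in\Theta$ gives the intensity $\nu$.

Let $I$ be a compact interval around $0$ on which $r>0$. Write $X=X^\circ+X(0)\,r$, where $X^\circ$ is independent of $X(0)$. Fix $a\in\Theta$. The function $\chi=(a-X^\circ)/r$ is absolutely continuous on $I$, and
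$$X-a=r\,(X(0)-\chi).$$
An absolutely continuous function maps the set where its derivative is zero or does not exist to a null set. Since $X(0)$ has a density and is independent of $\chi$, it almost surely avoids this null set. Thus every $z\in I$ with $X(z)=a$ satisfies $\dot X(z)=-r(z)\chi'(z)\ne0$. Stationarity and the countability of $\Theta$ complete the proof.

(b) The intermediate value theorem gives $|Y_1-Y_0|\le\#(Z\cap[0,\tau])$, which proves the first bound.

The variables $M=(X(0)+X(\tau))/2$ and $D=X(\tau)-X(0)$ are independent, and $\operatorname{Var}M\in[\frac12,1]$ for small $\tau$. If $Y_0\ne Y_1$, then $\operatorname{dist}(M,\Theta)\le|D|/2$. By (A3) this implies $\mathbb P(Y_0\ne Y_1\mid D)\le C|D|$. The second bound follows from $\mathbb E|D|^3\le C\tau^3$. $\square$

### 8.2 Traces and measurable maps

*Proof of Lemma 2.3.* Let $\mathfrak m$ be an equivariant random measure on $\mathbb R^2$, where translations act on both coordinates. Then $\mathbb E\,\mathfrak m([i,i+1)\times[j,j+1))$ depends only on $i-j$. Summation gives the mass transport principle
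$$\mathbb E\,\mathfrak m([0,1)\times\mathbb R)=\mathbb E\,\mathfrak m(\mathbb R\times[0,1)).\tag{12}$$
It extends to signed measures whose total variation on $[0,1)\times\mathbb R$ is integrable.

(a) For $\mathcal H=\ell^2(\Lambda)$, apply (12) to the measure with mass $B_1(z,y)B_2(y,z)$ at $(z,y)$. For $\mathcal H=PW_S$, apply it to
$$\sum_{z\in\Lambda}\delta_z(dt)\,(B_1^*e_z)(s)\,(B_2e_z)(s)\,ds .$$
In both cases the two sides of (12) are $\operatorname{Tr}B_1B_2$ and $\operatorname{Tr}B_2B_1$. Integrability follows from the Cauchy–Schwarz inequality and separation.

(b) Apply (a) to the partial isometry in the polar decomposition of $B$ and to its adjoint.

(c) Let $B$ be the projection onto $N$ followed by multiplication with $\mathbf 1_D$. Then $(\ker B)^\perp$ is the orthogonal complement in $N$ of the subspace in question. The range of $B$ lies in $\ell^2(D)$, which has trace $\varepsilon$. Now use (b).

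(d) Let $z\mapsto z'$ be the bijection. Apply (12) to the measure with an atom at each $(z,z')$. As its mass take $1$, respectively the diagonal entry of the projection at $z$. $\square$

**Lemma 8.1.** Let $\xi_\theta\to\xi$ in probability in a Polish space, and suppose that all $\xi_\theta$ have the law of $\xi$. If $\Psi$ is a Borel map into a Polish space, then $\Psi(\xi_\theta)\to\Psi(\xi)$ in probability.

*Proof.* By Lusin's theorem, $\Psi$ is uniformly continuous on a compact set that contains $\xi$ with probability at least $1-\varepsilon$. This set contains both $\xi$ and $\xi_\theta$ with probability at least $1-2\varepsilon$. $\square$

### 8.3 Exponential sums

**Lemma 8.2.** Let $W>0$ and $\eta>0$. There is $C\ge1$ such that $\Sigma_F\ge C^{-\#F}I$ for every finite $\eta$-separated set $F$.

*Proof.* Let $p(\lambda)=\sum_{z\in F}c_ze^{iz\lambda}$. Fix an interval $I_0\supset S$ with $|I_0|\ge4\pi/\eta$. We use two published inequalities.

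- Ingham (1936): $\sum_z|c_z|^2\le C\int_{I_0}|p|^2$, with $C$ depending only on $\eta$.
- Nazarov (1994): there is an absolute constant $C_0$ such that, for every $E\subset I_0$ of positive measure,
$$\sup_{I_0}|p|\le\big(C_0|I_0|/|E|\big)^{\#F-1}\sup_E|p| .$$

Take $E=\{\lambda\in S:|p(\lambda)|^2\le\frac2{|S|}\int_S|p|^2\}$, which has measure at least $|S|/2$. Then
$$\sum_z|c_z|^2\le C^{\#F}\kappa\int_S|p|^2\le C^{\#F}\int|p|^2d\mu=C^{\#F}c^\top\Sigma_Fc.\qquad\square$$

The last lemma uses the self-truncating sampling series of Helms and Thomas (1962).

**Lemma 8.3.** Let $b,\beta,T>0$ and $m\in\mathbb N$. There is a space of functions on $[0,T]$ of dimension at most $\frac{b+\beta}{\pi}(T+2em/\beta)+1$ that approximates each $e^{i\lambda t}$, $|\lambda|\le b$, uniformly within $2e^{-m}$.

*Proof.* Put $B=b+\beta$, $s_k=k\pi/B$ and $D=em/\beta$, and let $\operatorname{sinc}x=\sin(x)/x$. For fixed $t$, the function $s\mapsto e^{i\lambda s}\operatorname{sinc}^m(\beta(t-s)/m)$ is square integrable and has spectrum in $[-B,B]$. The sampling theorem, evaluated at $s=t$, gives
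$$e^{i\lambda t}=\sum_{k\in\mathbb Z}e^{i\lambda s_k}\psi(t-s_k),\qquad\psi(x)=\operatorname{sinc}^m(\beta x/m)\operatorname{sinc}(Bx).$$
We have $|\psi(x)|\le e^{-m}(D/|x|)^m/(B|x|)$. By comparison with an integral, the terms with $|t-s_k|>D$ contribute at most
$$2e^{-m}\Big(\frac1{BD}+\frac1{\pi m}\Big)\le2e^{-m}.$$
So the span of the functions $\psi(\cdot-s_k)$ with $s_k\in[-D,T+D]$ has the required properties. $\square$
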